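\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ext}{Ext}
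\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Moduli spaces of sheaves on Hirzebruch and toric surfaces as Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every moduli space of semistable torsion-free sheaves on a Hirzebruch surface is of Fano type, and hence a Mori dream space. There is no restriction on the rank, the Chern classes or the polarization. The proof applies to a large class of surfaces with an anticanonical cycle. In particular, it treats sheaves with trivial determinant on every smooth projective toric surface with a generic polarization. The anticanonical class of these moduli spaces is in general not nef. Our method is to construct a log canonical anticanonical divisor from the Poisson structure.
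\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the birational geometry of moduli spaces of sheaves on rational surfaces.

Let $X$ be a smooth complex projective surface with an ample divisor $H$, and let $\bv$ be a Chern character of rank $r\geq 1$. Write $M_H(\bv)$ for the moduli space of Gieseker semistable sheaves of character $\bv$. Line bundles on $M_H(\bv)$ were studied by Dr\'ezet \cite{Dr88} for $\PP^2$, by Yoshioka \cite{Yos96} for other rational surfaces, and by Pedchenko \cite{Ped20} for $\PP^1\times\PP^1$. The problem behind these computations is to understand the birational models of $M_H(\bv)$, and its first part is to decide whether $M_H(\bv)$ is a \emph{Mori dream space} \cite{HK00}, that is, whether its Cox ring is finitely generated. When it is, the nef and effective cones are rational polyhedral, and the section rings of divisors define only finitely many models.

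On $\PP^2$ the answer is positive because the anticanonical class of the moduli space is nef and big. This reason is not available on the Hirzebruch surface $\FF_e$ with $e\geq 3$. Indeed, take a slope stable bundle and make an elementary modification at a point that moves along the negative section. The resulting curve in the moduli space has anticanonical degree $r(2-e)<0$.

Recall that a normal projective variety $M$ is of \emph{Fano type} if there is an effective $\QQ$-divisor $B$ such that $(M,B)$ is klt and $-(K_M+B)$ is ample. Such a variety is a Mori dream space \cite{BCHM10}. Our first result settles the question for all minimal rational surfaces.

\begin{theorem}\label{intro 1}
Let $X=\FF_e$ with $e\geq 0$. For every ample divisor $H$ and every character $\bv$ of positive rank, the moduli space $M_H(\bv)$ is empty or of Fano type. In particular, it is a Mori dream space whenever it is nonempty.
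\end{theorem}

This is a case of a theorem on \emph{Looijenga pairs}. Such a pair $(X,D)$ consists of a smooth projective rational surface and a connected singular nodal curve $D=D_1+\dots+D_n\in|-K_X|$. Thus $D$ is an irreducible nodal curve or a cycle of $n\geq2$ smooth rational curves. A toric surface with its boundary is an example. Given $\bv$, put $\varepsilon_i=0$ if $r$ divides $c_1(\bv)\cdot D_i$ and $\varepsilon_i=1$ otherwise, and consider the symmetric matrix
$$Q_{\bv}=\big(D_i\cdot D_j-\varepsilon_i\delta_{ij}\big)_{1\leq i,j\leq n}.$$

\begin{theorem}[See Theorem \ref{main} and Corollaries \ref{all characters}, \ref{trivial det}]\label{intro 2}
Let $(X,D)$ be a Looijenga pair and let $H$ be ample. If $Q_{\bv}$ is not negative semidefinite, then every component of $M_H(\bv)$ that contains a stable sheaf is of Fano type. Furthermore:
\begin{enumerate}
\item Suppose that $n\geq 2$ and some $D_i^2\geq 1$, or that $n=1$ and $D^2\geq 2$. Then all components of $M_H(\bv)$ are of Fano type, for all $H$ and $\bv$.
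\item The class $-K_X$ is big if and only if all components of $M_H(\bv)$ are of Fano type whenever $c_1(\bv)=0$ and $H$ is generic. In particular, the latter holds on every smooth projective toric surface.
\end{enumerate}
\end{theorem}

Let us explain the difficulty. A divisor class $L$ on $X$ induces a determinant class $\Theta_L$ on the moduli space $M$, and $-K_M=r\Theta_{-K_X}$ on the stable locus. The surface $\FF_e$ is itself of Fano type, but any boundary showing this contains the negative section with coefficient larger than $1-\frac2e$. Transferring the boundary to $M$ multiplies its coefficients by $r$, so the result is in general not even log canonical. The following theorem, which requires no positivity, provides a boundary of a different kind.

\begin{theorem}[See Theorem \ref{log CY}]\label{intro 3}
Let $(X,D)$ be a Looijenga pair with $n\geq 2$. Suppose that $r$ divides every $c_1(\bv)\cdot D_i$ and that $H$ is generic. Let $M$ be a component of $M_H(\bv)$ containing a stable sheaf. Then $M$ has a log canonical anticanonical divisor
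$$\Theta_1+\dots+\Theta_n+G_{t_1}+\dots+G_{t_{r-1}}.$$
Here $\Theta_i$ is the locus where the splitting type on $D_i$ jumps, and $G_t$ is the theta divisor on which the monodromy of the sheaf around $D$ has the eigenvalue $t^{-1}$.
\end{theorem}

The proof uses the Poisson structure of Bottacin \cite{Bot95}, which generalizes the symplectic form of Mukai \cite{Muk84}. Following the idea of Mumford \cite{Mum68}, as applied to moduli of sheaves in \cite[\S10.3]{HL10}, we express the symplectic form on the leaves through a zero-cycle on $X\setminus D$. This shows that an associated volume form has at most simple poles on \emph{every} birational model of $M$. When $-K_X$ is big, the divisors $\Theta_i$ support a nef and big class for a suitable polarization, and lowering their coefficients gives a klt boundary. We reach the other polarizations by comparing valuations. We reach the other first Chern classes by blowing up points of $D$, which replaces $M$ by a Grassmann bundle over it. Such Grassmann bundles appear in the work of Nakajima and Yoshioka \cite{NY11}. Auxiliary parabolic structures are used for a similar purpose on curves by Moon and Yoo \cite{MY21}.

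We now survey the earlier results. The Mori dream property on $\PP^2$ is due to Bertram, Martinez and Wang \cite{BMW14} in the coprime case and to Coskun, Huizenga and Woolf \cite{CHW17} in general. Martinez \cite{Mar15} and Ryan \cite{Rya18} treat del Pezzo surfaces with the anticanonical polarization. All of these proofs rest on the nefness of $-K_M$. In rank one, $M_H(\bv)$ is a crepant resolution of a symmetric product, so the Fano type property passes directly from $X$ to $M_H(\bv)$; see Bertram and Coskun \cite{BC13} for the birational geometry in this case. On $\FF_e$, Walter \cite{Wal98} proved that $M_H(\bv)$ is irreducible, and Coskun and Huizenga \cite{CH21} determined when it is nonempty. To our knowledge, finite generation in arbitrary rank was not known on $\FF_e$ for any $e\geq3$. We do not settle the case of an arbitrary first Chern class on an arbitrary toric surface; see Question \ref{question}.

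\subsection*{Organization of the paper} In \S\ref{prelim} we collect the tools from birational geometry and the local properties of the moduli spaces that we need. In \S\ref{anticanonical section} we construct the anticanonical divisor. In \S\ref{positive section} we produce Fano type models for spaces of simple sheaves with integral slope on each $D_i$. The main theorem and its corollaries are proved in \S\ref{main section}, and \S\ref{last section} contains examples and a question.

\section{Preliminaries}\label{prelim}

We work over $\CC$. In \S\S\ref{prelim}--\ref{positive section}, $(Y,D)$ is a Looijenga pair and $\bw$ is a character of rank $r\geq1$ on $Y$. The letters $X$ and $\bv$ return in \S\ref{main section}, where $Y$ will be a blowup of $X$.

\subsection{Varieties of Fano type}
We write $a(E;M,B)$ for the log discrepancy of a prime divisor $E$ over $M$. The pair $(M,B)$ is log canonical if all these numbers are nonnegative, and klt if they are all positive. In the definition of Fano type one may replace ``ample'' by ``nef and big''. We do not require Mori dream spaces to be $\QQ$-factorial.

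\begin{theorem}\label{MMP}
\begin{enumerate}
\item \cite[Corollary 1.4.3]{BCHM10} Let $(M,B)$ be a projective klt pair. Given finitely many exceptional divisors $E$ over $M$ with $a(E;M,B)\leq1$, there is a projective birational morphism $\widetilde M\to M$ with $\widetilde M$ $\QQ$-factorial whose exceptional divisors are exactly the given ones.
\item \cite[Corollary 5.2]{FG12} A normal projective variety that is the image of a variety of Fano type under a morphism is of Fano type.
\item If $L$ is an effective divisor on a $\QQ$-factorial variety $M$ of Fano type, then $\bigoplus_k H^0(M,kL)$ is finitely generated and its $\Proj$ is of Fano type.
\end{enumerate}
\end{theorem}

For (3), one runs the $L$-minimal model program until $L$ becomes semiample \cite[Corollary 1.3.2]{BCHM10}. Its steps preserve Fano type \cite[Lemma 2.8]{PS09}, and then (2) applies.

\subsection{Logarithmic forms}\label{log forms}
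A rational differential form on a variety is \emph{logarithmic} if it is a section of $\Omega^p(\log Z)$ on some smooth projective birational model, for a simple normal crossing divisor $Z$. Sums and wedge products of logarithmic forms are logarithmic, and so is $d\log f$ for a nonzero rational function $f$. We fix a form $\sigma$ on $Y$ with $\dv\sigma=-D$ and use it to identify $K_Y$ with $\OO(-D)$. The pullback of $\sigma$ along any morphism from a smooth variety to $Y\setminus D$ is logarithmic. A logarithmic form $\Omega\neq 0$ of top degree satisfies $\ord_E\Omega\geq-1$ for every divisorial valuation $E$.

Consider a finite extension of function fields. A divisorial valuation $\ord_{E'}$ of the larger field restricts to $e\cdot\ord_E$, with $e\geq 1$ and $E$ divisorial. For a top degree form $\Omega$ defined over the smaller field,
\begin{equation}\label{Hurwitz}
1+\ord_{E'}\Omega=e\,(1+\ord_E\Omega).
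\end{equation}
So the inequalities $\ord_E\Omega\geq-1$ can be checked on a generically finite cover.

\subsection{Semistable sheaves and simple sheaves}
Let $\Spl(\bw)$ be the algebraic space of simple torsion-free sheaves of character $\bw$ \cite[Theorem 7.4]{AK80}. It need not be separated. If $V$ is such a sheaf and $C$ is a nonzero effective divisor, then
\begin{equation}\label{simple vanishing}
\Hom(V,V(-C))=0,
\end{equation}
because a nonzero scalar does not map $V$ into $V(-C)$. Taking $C=D$ gives $\Ext^2(V,V)=0$, so $\Spl(\bw)$ is smooth.

Let $H$ be ample. Since $K_Y\cdot H<0$, we also have $\Ext^2(V,V)=0$ for every $H$-semistable $V$. Hence the stack of semistable sheaves is smooth and $M_H(\bw)$ is a good quotient of a smooth scheme. Its connected components are therefore normal projective varieties, and they have rational singularities by \cite{Bou87}. We call a component $M$ a \emph{stable component} if it contains a stable sheaf. In that case we write $M^{\si}\subset\Spl(\bw)$ for the space of simple semistable sheaves lying over $M$. It is open, irreducible and of finite type. The morphism $M^{\si}\to M$ is an isomorphism over the stable locus.

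\begin{lemma}\label{locally free}
In the stack of semistable sheaves, those that are not locally free at a given point $p\in Y$ form a locus of codimension at least $r+1$. In particular, if $r\geq2$, a general sheaf in each component is locally free.
\end{lemma}

\begin{proof}
For a semistable $V$ we have $H^2(\mathcal{H}om(V,V))=\Hom(V^{\vee\vee},V^{\vee\vee}\otimes K_Y)^\vee=0$. So $\Ext^1(V,V)$ surjects onto $H^0(\mathcal{E}xt^1(V,V))$. Let $0\to\OO_p^{j}\to\OO_p^{r+j}\to V_p\to0$ be a minimal resolution with $j\geq 1$, and extend it over a versal deformation of $V$. Evaluating the matrix at $p$ gives a map from the base to $\Hom(\CC^j,\CC^{r+j})=\mathcal{E}xt^1(V,V)\otimes\CC(p)$, and its differential is surjective. The noninjective matrices have codimension $r+1$. The last assertion follows by letting $p$ vary.
\end{proof}

The strictly semistable locus can be a divisor. The next lemma allows us to work with simple sheaves even then.

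\begin{lemma}\label{codim one}
Let $M$ be a stable component and $Z\subset M$ a prime divisor. Over a general point of $Z$ there is a point at which $M^{\si}\to M$ is \'etale. Consequently, $H^0(M^{\si},L)=H^0(M,L)$ for every line bundle $L$ on $M$.
\end{lemma}

\begin{proof}
Let $V=\bigoplus_{a=1}^k V_a^{m_a}$ be the polystable sheaf at a general point of $Z$, with distinct stable $V_a$. We may assume that $V$ is not stable. Put $G=\prod GL(m_a)$. By Luna's slice theorem \cite{Lun73}, the map from the stack to $M$ is modeled, \'etale locally on $M$, on
$$[\Ext^1(V,V)/G]\to \Ext^1(V,V)/\!\!/G.$$
Here $\Ext^1(V,V)$ is the space of representations of dimension $(m_a)$ of the quiver with $\dim\Ext^1(V_a,V_b)$ arrows from $a$ to $b$. Write it as $\Ext^1(V,V)^G\oplus N$, where $N$ consists of the representations with traceless loops.

There are finitely many strata by stabilizer type, so near its general point $Z$ lies in the stratum of $V$. In the model this stratum is $\Ext^1(V,V)^G\times\{0\}$. It is not dense, because stable sheaves are dense. Hence $N/\!\!/G$ is an irreducible cone of dimension one, and scaling is transitive on its nonzero points. It follows that every nonzero semisimple representation in $N$ has the generic stabilizer, and so is simple.

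If a vertex with $m_a\geq2$ had a loop, a nonzero traceless diagonal matrix on that loop would contradict this. As simple representations exist and $V$ is not stable, we get $k\geq2$, and the quiver contains an oriented cycle through at least two distinct vertices, with no vertex repeated. Take the representation with one-dimensional spaces and identity maps along this cycle, and add a representation with zero maps to reach dimension $(m_a)$. The result is nonzero and semisimple, hence simple. Thus all $m_a=1$ and the cycle visits every vertex. Since $\dim N/\!\!/G=1$, there are no other arrows besides loops.

The quotient map on $N=\CC^k$ is therefore $(x_1,\dots,x_k)\mapsto x_1\cdots x_k$. The representations $(x,1,\dots,1)$ have only scalar automorphisms and form a slice mapping isomorphically to $N/\!\!/G$. The point $x=0$ is the one we want. The last assertion follows because $M$ is normal and $M^{\si}\to M$ is birational.
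\end{proof}

\subsection{Polarizations and determinant classes}\label{determinants}
The walls for $\bw$ are hyperplanes determined by $\bw$ and the lattice $\Pic(Y)$. They are locally finite in the cone of classes of positive square \cite[\S4.C]{HL10}. We call $H$ \emph{generic} if it lies on no wall. Slope stability and slope semistability do not change along a segment of ample classes that meets no wall. If $H$ is generic, the Jordan--H\"older factors of a semistable sheaf have characters proportional to $\bw$ \cite[\S2.3]{Ped20}.

Let $\VV$ be a flat family of torsion-free sheaves of character $\bw$, and let $p$ be the projection to its base. For a divisor $L$ on $Y$, define the rational divisor class
$$\Theta_L=\frac1{2r}\,p_*\big(\widetilde\Delta(\VV)\cdot L\big),\qquad \widetilde\Delta=c_1^2-2r\ch_2.$$
On a moduli stack of finite type this is computed equivariantly on an open subset of a Quot scheme. The tangent bundle of $\Spl(\bw)$ has class $[\OO]-[Rp_*R\mathcal{H}om(\VV,\VV)]$, and $\ch(\VV)^\vee\ch(\VV)=r^2-\widetilde\Delta(\VV)$ in degrees at most three. Grothendieck--Riemann--Roch therefore gives
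\begin{equation}\label{canonical class}
-K_S\sim_{\QQ} r\,\Theta_D
\end{equation}
on every open subspace $S\subset\Spl(\bw)$ of finite type; compare \cite[\S8.3]{HL10}.

Let $N$ be a line bundle on a curve in $Y$ with $\chi(\bw\cdot N)=0$. Locally on the base, $Rp_*(\VV\otimes N)$ is a map between two vector bundles of equal rank. Its determinant is a section of $(\det Rp_*(\VV\otimes N))^{-1}$, a line bundle that depends only on the class of $N$ in $K(Y)$. If the section is nonzero, its zero divisor is the \emph{theta divisor} of $N$.

For generic $H$, the classes $\Theta_L$ descend to $\QQ$-Cartier classes on $M_H(\bw)$, and theta divisors descend to Cartier divisors; see \cite[\S8.1]{HL10} and \cite[\S2.4]{Ped20}. We use the following consequence of the theorems of Le Potier and Li.

\begin{theorem}[{\cite[\S8.2]{HL10}}]\label{Uhlenbeck}
Let $H$ be generic and $M$ a component of $M_H(\bw)$. Let $L$ be an ample divisor such that all sheaves in $M$ are $\mu_L$-semistable. Then $\Theta_L$ is nef on $M$. It is big if $r=1$ or if $M$ contains a $\mu_L$-stable vector bundle.
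\end{theorem}

Indeed, $\Theta_L$ is the pullback of an ample class from the Donaldson--Uhlenbeck space of $L$. Under the last hypothesis, the map to that space is generically injective by \cite[Theorem 8.2.11]{HL10}.

\section{Study of the anticanonical divisor}\label{anticanonical section}

In this section and the next we assume that $D$ has $n\geq2$ components and that
$$k_i:=\frac{c_1(\bw)\cdot D_i}{r}\in\mathbb Z\qquad\text{for all } i.$$
Let $S\subset\Spl(\bw)$ be an irreducible open subspace of finite type.

\subsection{Restriction to the cycle}
By \eqref{simple vanishing}, every $V\in S$ satisfies
$$\Ext^2(V,V(-D_i))=\Hom(V,V(D_i-D))^\vee=0.$$
Hence restriction to $D_i$ is a smooth map to the stack of coherent sheaves on $D_i\cong\PP^1$ \cite[Lemma 4]{Wal98}, and a general $V$ has $V|_{D_i}\cong\OO(k_i)^r$. The locus where this fails is the support of the theta divisor $\Theta_i$ of $\OO_{D_i}(-k_i-1)$. By Grothendieck--Riemann--Roch, the class of $\Theta_i$ is $\Theta_{D_i}$. Put
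$$\Theta=\Theta_1+\dots+\Theta_n,\qquad U=S\setminus\Theta.$$
Sheaves in $U$ are locally free along $D$.

A bundle on $D$ that is trivial on each component is the same thing as a local system on the dual graph, which is a circle. It is thus determined by its monodromy. In particular, $\Pic^0(D)=\CC^*$; let $L_t$ be the line bundle with monodromy $t$. Fix a line bundle $\Lambda$ on $D$ with $\Lambda^r\cong\det(\bw)|_D$. For $V\in U$, the bundle $V|_D\otimes\Lambda^{-1}$ has a monodromy $g\in SL_r$, defined up to conjugation. The coefficients of its characteristic polynomial give a morphism
$$\psi=(\psi_1,\dots,\psi_{r-1})\colon U\to\Aff^{r-1}.$$
Let $U^{\reg}\subset U$ be the open set where $g$ is regular, that is, has a cyclic vector. Let
$$j\colon\Ext^1(V,V(-D))\to\Ext^1(V,V)$$
be the map induced by $V(-D)\subset V$.

\begin{lemma}\label{monodromy}
The complement of $U^{\reg}$ in $U$ has codimension at least two. On $U^{\reg}$ the morphism $\psi$ is smooth and $\ker d\psi=\operatorname{im}j$.
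\end{lemma}

\begin{proof}
There is an exact sequence
$$\Ext^1(V,V(-D))\xrightarrow{j}\Ext^1(V,V)\xrightarrow{\rho}H^1(\mathcal{E}nd(V|_D))\to\Ext^2(V,V(-D))\to0,$$
and its last term is one-dimensional by Serre duality. The image of $\rho$ lies in the traceless part because $H^1(\OO_Y)=0$. It therefore equals the traceless part, which is the space $\mathfrak{sl}_r/(1-\operatorname{Ad}g)\mathfrak{sl}_r$ of first-order deformations of $g$ up to conjugation. So taking the monodromy is a smooth map to the quotient stack of $SL_r$ by conjugation. The nonregular elements of $SL_r$ have codimension three, and at a regular element the differential of the characteristic polynomial identifies the above space with $\CC^{r-1}$ \cite{Ste65}. The lemma follows.
\end{proof}

For $r\geq2$ and $t\in\CC^*$, let $G_t$ be the theta divisor of $\Lambda^{-1}\otimes L_t$. For $V\in U$ the cohomology of $V\otimes\Lambda^{-1}\otimes L_t$ is computed by $1-tg\colon\CC^r\to\CC^r$. Hence
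\begin{equation}\label{G on U}
G_t|_U=\dv\det(1-tg).
\end{equation}
The sheaves $\Lambda^{-1}\otimes L_t$ and $\bigoplus_i\OO_{D_i}(-k_i-1)$ have the same rank, first Chern class and Euler characteristic. As $Y$ is rational, they have the same class in $K(Y)$, so $G_t\sim\Theta$.

\subsection{The symplectic form on the fibers}
Serre duality identifies $\Ext^1(V,V(-D))$ with the cotangent space of $S$ at $V$, through the pairing $(\alpha,\eta)\mapsto\tr(\alpha\circ\eta)\in H^2(K_Y)=\CC$. With this identification $j$ is the skew-symmetric Poisson tensor of \cite{Bot95}. By Lemma \ref{monodromy}, the formula
$$\omega(j\alpha,\eta)=\tr(\alpha\circ\eta)$$
defines a regular nondegenerate $2$-form on the bundle $\ker d\psi$ over $U^{\reg}$.

\begin{proposition}\label{Mumford}
Assume that $r=1$ or that a general sheaf in $S$ is locally free. Then there are a smooth variety $T$, an \'etale map $T\to U^{\reg}$ and morphisms $z_1,\dots,z_l\colon T\to Y\setminus D$ such that
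$$\omega=\pm\sum_{k=1}^l z_k^*\sigma\qquad\text{on }\ker d\psi.$$
\end{proposition}

\begin{proof}
Choose an \'etale map $T\to U^{\reg}$ carrying a universal family. We shrink $T$ and pass to \'etale covers as needed.

\emph{Step 1.} We construct exact sequences
\begin{equation}\label{Serre}
0\to\OO^{r-1}\xrightarrow{s}W\xrightarrow{q}I_Z\otimes\det W\to0
\end{equation}
in a family over $T$. Here $W$ is a fixed twist of $V$, the subscheme $Z\subset Y\setminus D$ is finite and reduced, and the pair $(W|_D,s|_D)$ is pulled back from an open subset of $\Aff^{r-1}$.

For $r=1$ there is nothing to do. For $r\geq2$ we may assume that $V$ is locally free. Choose the twist so that $W$ and $W(-D)$ are globally generated and have no higher cohomology. A cyclic vector puts $g$ in companion form. This identifies the family $W|_D$ with the pullback by $\psi$ of a family $\mathcal F$ of bundles on $D$. Since $D$ is a curve, $r-1$ general sections of a globally generated bundle of rank $r$ on $D$ are independent at every point. Choose such sections of $\mathcal F$ over an open subset of $\Aff^{r-1}$, pull them back to $T$, and lift them to sections $s$ of $W$.

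The lifts can be changed by arbitrary sections of $W(-D)$, and these generate $W$ on $Y\setminus D$. By Bertini's theorem, general lifts degenerate along a finite reduced subscheme $Z\subset Y\setminus D$. This gives \eqref{Serre}. After an \'etale cover, the points of $Z$ define the morphisms $z_k$.

\emph{Step 2.} Let $\xi,\eta\in\Ext^1(W,W)$ be tangent vectors to $T$ lying in $\ker d\psi$. Write $Q=I_Z\otimes\det W$, and let $\bar\xi,\bar\eta\in\Ext^1(Q,Q)$ be the induced deformations of $Q$. The sections $s$ extend to the first-order deformation given by $\eta$. Dividing by the $\OO_Y$-submodule they generate gives a class $\eta_1\in\Ext^1(Q,W)$ with
$$\eta=\eta_1q,\qquad q\eta_1=\bar\eta.$$

For the deformation $W_\xi$, Step 1 also gives an isomorphism $W_\xi|_D\cong W|_D\otimes\CC[\epsilon]$ under which the extended sections are constant. The preimage of $W|_D\otimes1$ in $W_\xi$ is an extension of $W$ by $W(-D)$. Its class $\alpha$ satisfies $j\alpha=\xi$. This preimage contains the extended sections, so in the same way $\alpha=\alpha_1q$ with $\alpha_1\in\Ext^1(Q,W(-D))$. The class $\bar\alpha=q\alpha_1\in\Ext^1(Q,Q(-D))$ maps to $\bar\xi$. By the cyclic invariance of the trace,
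$$\omega(\xi,\eta)=\tr(\alpha_1q\,\eta_1q)=\tr(q\alpha_1\,q\eta_1)=\tr(\bar\alpha\,\bar\eta).$$

\emph{Step 3.} Twist so that $Q=I_Z$. Let $\delta\in\Ext^1(\OO_Z,I_Z)$ be the class of the ideal sequence, and let $\varphi_\xi,\varphi_\eta\in\Hom(I_Z,\OO_Z)$ be the tangent vectors to the Hilbert scheme. Up to a universal sign, $\bar\xi=\delta\varphi_\xi$ and $\bar\eta=\delta\varphi_\eta$. Thus
$$\tr(\bar\alpha\,\bar\eta)=\pm\tr(\varphi_\eta\,\bar\alpha\,\delta),\qquad \varphi_\eta\,\bar\alpha\,\delta\in\Ext^2(\OO_Z,\OO_Z(-D)).$$
Since $Z$ misses $D$, the natural map $\OO_Z(-D)\to\OO_Z$ is an isomorphism. It takes $\varphi_\eta\bar\alpha\delta$ to $\varphi_\eta\bar\xi\delta=\pm(\varphi_\eta\delta)(\varphi_\xi\delta)$. The Koszul resolution identifies $\Ext^\bullet(\OO_z,\OO_z)$ with $\bigwedge^\bullet T_zY$. Up to sign, it identifies $\varphi_\xi\delta$ with $(dz_k(\xi))_k$, and the trace with the contraction $\bigwedge^2T_zY\otimes K_Y|_z\to\CC$. As $\OO(-D)$ is identified with $K_Y$ by $\sigma$, we obtain $\omega(\xi,\eta)=\pm\sum_k\sigma(dz_k(\xi),dz_k(\eta))$.
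\end{proof}

\subsection{The anticanonical divisor}
Let $\bt=(t_1,\dots,t_{r-1})$ be a tuple of distinct elements of $\CC^*$. It is empty when $r=1$. By the Vandermonde determinant, the functions $f_m=\det(1-t_mg)$ are affine coordinates on $\Aff^{r-1}$. Write $\dim S=2d+r-1$ and define
$$\Omega_{\bt}=\omega^d\wedge d\log f_1\wedge\dots\wedge d\log f_{r-1},\qquad B_{\bt}=\Theta+G_{t_1}+\dots+G_{t_{r-1}}.$$
To form $\Omega_{\bt}$ we extend $\omega$ locally to a $2$-form on $U^{\reg}$. The result is independent of the extension, and it is a nonzero rational form of top degree on $S$.

\begin{theorem}\label{log CY}
Let $H$ be generic and let $M$ be a stable component of $M_H(\bw)$. Let $S\subset\Spl(\bw)$ be an irreducible open subspace of finite type containing $M^{\si}$. Then
$$\dv\Omega_{\bt}=-B_{\bt}$$
both on $S$ and on $M$. The variety $M$ has canonical singularities, and the pair $(M,B_{\bt})$ is log canonical with $K_M+B_{\bt}\sim0$.
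\end{theorem}

\begin{proof}
By Lemma \ref{locally free}, Proposition \ref{Mumford} applies. The pullback of $\Omega_{\bt}$ to $T$ is
$$\pm\Big(\sum_k z_k^*\sigma\Big)^d\wedge d\log f_1\wedge\dots\wedge d\log f_{r-1},$$
which is logarithmic. By \S\ref{log forms},
\begin{equation}\label{simple poles}
\ord_E\Omega_{\bt}\geq-1\qquad\text{for every divisorial valuation $E$ of }\CC(M).
\end{equation}
By \eqref{Hurwitz}, the same bound holds along every prime divisor of an \'etale chart of $S$.

Consider the divisor $F=\dv\Omega_{\bt}+B_{\bt}$ on $S$. The form $\omega^d\wedge df_1\wedge\dots\wedge df_{r-1}$ is regular and nowhere zero on $U^{\reg}$. So Lemma \ref{monodromy} and \eqref{G on U} give $F|_U=0$. Along a component of $\Theta$, the coefficient of $B_{\bt}$ is at least $1$ and that of $\dv\Omega_{\bt}$ is at least $-1$. Hence $F$ is effective.

On the other hand, $F\sim K_S+r\Theta\sim_{\QQ}0$ by \eqref{canonical class}. A positive multiple of $F$ is therefore the divisor of a nonzero regular function on $S$. This function is constant by Lemma \ref{codim one}, since $M$ is projective. Thus $F=0$.

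The equality on $M$ now follows from the \'etaleness in Lemma \ref{codim one}. In particular, $K_M$ is Cartier. As $M$ has rational singularities, it is canonical \cite[Corollary 5.24]{KM98}. Finally, $a(E;M,B_{\bt})=1+\ord_E\Omega_{\bt}\geq0$ by \eqref{simple poles}.
\end{proof}

\section{Fano type models for spaces of simple sheaves}\label{positive section}

We keep the assumptions of \S\ref{anticanonical section} and suppose in addition that the matrix $(D_i\cdot D_j)$ is not negative semidefinite. By the Perron--Frobenius theorem, its largest eigenvalue has an eigenvector with positive entries. So there are positive integers $a_i$ such that
$$A=\sum a_iD_i\quad\text{satisfies}\quad A\cdot D_i>0\ \text{ for all }i.$$
The divisor $A$ is nef and big, and the curves orthogonal to it are those disjoint from $D$. From now on $\Theta_A$ denotes the effective divisor $\sum a_i\Theta_i$. It has the same support as $\Theta$.

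\subsection{Choosing the polarization}
The walls are locally finite near $A$. We can therefore find an ample divisor $L$ and a rational number $s_0>0$ such that $A+sL$ lies on no wall for $0<s\leq s_0$. Put $H_0=A+s_0L$. An $H_0$-semistable sheaf is $\mu_{A+sL}$-semistable for all these $s$, and hence is $\mu_A$-semistable.

\begin{lemma}\label{generic stability}
Let $S\subset\Spl(\bw)$ be an irreducible open subspace of finite type. A very general $V\in S$ is $\mu_A$-stable and $\mu_{H_0}$-stable.
\end{lemma}

\begin{proof}
Let $V\in U$ and let $W\subset V$ be a saturated subsheaf of rank $r'$, with $0<r'<r$. Then $W$ is locally free along $D$ and $W|_{D_i}$ injects into $V|_{D_i}=\OO(k_i)^r$. So $c_1(W)\cdot D_i\leq r'k_i$ for all $i$, and $\mu_A(W)\leq\mu_A(V)$.

If equality holds, each $W|_{D_i}$ is a direct summand of $V|_{D_i}$. Then $W|_D\otimes\Lambda^{-1}$ corresponds to a $g$-invariant subspace, and the monodromy of $\det W|_D\otimes\Lambda^{-r'}$ is a product of $r'$ eigenvalues of $g$. Since $\Pic(Y)$ is countable, this monodromy lies in a fixed countable subset of $\CC^*$. The map $\psi$ is dominant by Lemma \ref{monodromy}, so for very general $V$ no such product lies in that subset. Hence $V$ is $\mu_A$-stable.

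For subsheaves $W$ of smaller rank we now have $\mu_A(V)-\mu_A(W)\geq r^{-2}$, while $\mu_L(W)$ is bounded above. So $V$ is $\mu_{A+sL}$-stable for small $s>0$, and therefore for $s=s_0$.
\end{proof}

\begin{lemma}\label{big}
The divisor $\Theta_A$ is nef and big on every stable component $M$ of $M_{H_0}(\bw)$.
\end{lemma}

\begin{proof}
By Theorem \ref{Uhlenbeck}, $\Theta_{A+sL}$ is nef for rational $0<s\leq s_0$. Hence $\Theta_A$ is nef. If $A$ is ample, bigness follows from the same theorem and Lemmas \ref{locally free} and \ref{generic stability}.

In general we deform the pair. After blowing up nodes of $D$, the surface $Y$ is an iterated blowup of a toric surface at smooth points of its boundary. Moving these points gives a family of Looijenga pairs with constant Picard lattice. On a very general member, no nonzero class restricts to the trivial bundle on the cycle \cite[\S2 and Proposition 4.1]{GHK15}. On such a member no curve is disjoint from the cycle, so $A$ is ample. We thus obtain a family over a smooth connected pointed curve $(C,0)$, with central fiber $(Y,D)$, such that $A$ is ample on a general fiber. After shrinking $C$, the class $H_0$ is ample on all fibers. The walls are the same on all fibers.

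Because $\Ext^2(V,V)$ vanishes, the relative moduli space is a good quotient of a scheme that is smooth over $C$. It is projective and flat over $C$, with normal fibers. After an \'etale base change, $M$ is the central fiber of a connected component $\mathcal M\to C$ with connected fibers. The divisor $\Theta_A$ extends to a Cartier divisor on $\mathcal M$, so $\Theta_A^{\dim M}$ is the same on all fibers. A general fiber is a stable component, and there this number is positive by the ample case.
\end{proof}

\subsection{A klt boundary}
Let $M$ be a stable component of $M_{H_0}(\bw)$. Choose $r+1$ tuples $\bt^0,\dots,\bt^r$ with no entry in common, and set
$$B=\frac1{r+1}\sum_{m=0}^rB_{\bt^m},\qquad B^{\epsilon}=B-\epsilon\,\Theta_A.$$

\begin{proposition}\label{klt}
For every sufficiently small rational $\epsilon>0$, the divisor $B^\epsilon$ is effective, the pair $(M,B^\epsilon)$ is klt, and $-(K_M+B^\epsilon)$ is nef and big.
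\end{proposition}

\begin{proof}
We have $B\geq\Theta$, so $B^\epsilon$ is effective once $\epsilon a_i\leq1$ for all $i$. By Theorem \ref{log CY}, $-(K_M+B^\epsilon)\sim_{\QQ}\epsilon\Theta_A$, which is nef and big by Lemma \ref{big}. For a divisor $E$ over $M$,
\begin{equation}\label{discrepancy}
a(E;M,B^\epsilon)=\frac1{r+1}\sum_{m=0}^r a(E;M,B_{\bt^m})+\epsilon\,\ord_E\Theta_A.
\end{equation}
Every term is nonnegative by Theorem \ref{log CY}. If the center of $E$ lies in $\Theta$, the last term is positive. Otherwise choose a point of the center outside $\Theta$. At this point the polynomial $\det(1-tg)$ has at most $r$ roots, so some $B_{\bt^m}$ does not pass through it. The corresponding term is $a(E;M,0)$, which is positive because $M$ is canonical.
\end{proof}

\subsection{Divisors of simple sheaves}
A space of simple sheaves may contain divisors that consist of $H_0$-unstable sheaves. We show that they can be extracted from $M$ without losing the Fano type property.

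\begin{lemma}\label{minimality}
Let $R$ be a discrete valuation ring containing $\CC$. Let $\VV$ and $\VV'$ be $R$-flat families of torsion-free sheaves of character $\bw$ whose generic fibers are isomorphic and restrict to $\OO(k_i)^r$ on each $D_i$. If the special fiber of $\VV$ is $\mu_A$-semistable, then the order of $\Theta_A$ for $\VV$ is at most the order of $\Theta_A$ for $\VV'$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer. Multiplying the isomorphism by a power of $\varpi$, we may assume that $\VV'\subset\VV$. The quotient $\mathcal T=\VV/\VV'$ has a finite filtration with factors $T_m=\varpi^m\mathcal T/\varpi^{m+1}\mathcal T$. Each $T_m$ is a quotient of the special fiber of $\VV$.

The order of $\Theta_i$ for $\VV$ is the length of $H^1(\VV\otimes\OO_{D_i}(-k_i-1))$, and the other cohomology modules vanish. The same holds for $\VV'$. By additivity of the Euler characteristic,
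$$\ord_{\VV'}\Theta_i-\ord_{\VV}\Theta_i=\sum_m\chi\big(T_m\otimes^{L}\OO_{D_i}(-k_i-1)\big)=\sum_m\big(c_1(T_m)\cdot D_i-k_i\,r(T_m)\big).$$
Since $\sum a_ik_i=\mu_A(\bw)$, we get
$$\ord_{\VV'}\Theta_A-\ord_{\VV}\Theta_A=\sum_m\big(c_1(T_m)\cdot A-\mu_A(\bw)\,r(T_m)\big).$$
Each summand is nonnegative, because $A$ is nef and $T_m$ is a quotient of a $\mu_A$-semistable sheaf of character $\bw$.
\end{proof}

\begin{proposition}\label{model}
Let $S\subset\Spl(\bw)$ be an irreducible open subspace of finite type. There is a $\QQ$-factorial variety $\widetilde M$ of Fano type, birational to $S$, such that the valuation defined by any prime divisor of $S$ is a positive multiple of the valuation of a prime divisor on $\widetilde M$.
\end{proposition}

\begin{proof}
By Lemma \ref{generic stability}, $S$ meets $M^{\si}$ for a stable component $M$ of $M_{H_0}(\bw)$. We replace $S$ by $S\cup M^{\si}$.

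Let $\Gamma\subset S$ be a prime divisor. Take an \'etale chart of $S$ with a universal family $\VV'$, and let $R$ be its local ring at the generic point of a divisor over $\Gamma$. The valuation of $R$ restricts to $e\cdot\ord_E$ for a divisor $E$ over $M$. By Theorem \ref{log CY} and \eqref{Hurwitz},
$$e\cdot a(E;M,B_{\bt})=1-\operatorname{mult}_\Gamma B_{\bt}\qquad\text{for every }\bt.$$

\emph{Case 1.} Suppose that $\Gamma\subset\Theta$. Then $a(E;M,B_{\bt})=0$ for all $\bt$, and \eqref{discrepancy} gives $a(E;M,B^\epsilon)=\epsilon\ord_E\Theta_A$. There are finitely many such $\Gamma$, so we can choose $\epsilon$ with all these numbers at most $1$.

\emph{Case 2.} Suppose that $\Gamma\not\subset\Theta$. The generic fiber of $\VV'$ over $R$ is $H_0$-stable. By Langton's theorem \cite[Theorem 2.B.1]{HL10}, it extends to a family $\VV$ with $H_0$-semistable special fiber, and $\VV$ defines a map $\Spec R\to M$. Lemma \ref{minimality} gives
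$$e\cdot\ord_E\Theta_A=\ord_{\VV}\Theta_A\leq\ord_{\VV'}\Theta_A=0.$$
So the last term of \eqref{discrepancy} vanishes, and again $a(E;M,B^\epsilon)\leq1$.

Only finitely many of the divisors $E$ are exceptional over $M$, because $S$ and $M$ share a dense open subset. By Proposition \ref{klt} and Theorem \ref{MMP}(1), there is a $\QQ$-factorial $\widetilde M\to M$ extracting exactly these. Write the pullback of $K_M+B^\epsilon$ as $K_{\widetilde M}+\widetilde B$. Then $\widetilde B$ is effective, $(\widetilde M,\widetilde B)$ is klt, and $-(K_{\widetilde M}+\widetilde B)$ is nef and big.
\end{proof}

\section{The moduli space is of Fano type}\label{main section}

\subsection{The main theorem}
Let $(X,D)$ be any Looijenga pair and $\bv$ any character of rank $r\geq1$ on $X$. Recall the numbers $\varepsilon_i$ and the matrix $Q_{\bv}$ from the introduction.

\begin{theorem}\label{main}
Suppose that $Q_{\bv}$ is not negative semidefinite. Then for every ample divisor $H$, every stable component $M$ of $M_H(\bv)$ is of Fano type.
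\end{theorem}

\begin{proof}
\emph{Step 1.} We pass to a blowup. For each $i$ with $\varepsilon_i=1$, choose a smooth point $p_i$ of $D$ lying on $D_i$, and define $q_i$ by
$$q_i\equiv c_1(\bv)\cdot D_i \pmod r,\qquad 0<q_i<r.$$
Let $\pi\colon Y\to X$ be the blowup of these points, with exceptional curves $E_i$. If $D$ is irreducible, we also blow up its node. Let $D'$ be the strict transform of $D$, together with the exceptional curve over the node in the latter case. Then $(Y,D')$ is a Looijenga pair, and $D'$ has at least two components.

If $n\geq2$, the intersection matrix of $D'$ is $Q_{\bv}$. If $n=1$, then $(D')^2=D^2-\varepsilon_1>0$. In both cases the intersection matrix of $D'$ is not negative semidefinite.

\emph{Step 2.} We embed a Grassmann bundle in a space of simple sheaves on $Y$. Let $M^\circ\subset M^{\si}$ be the open set of sheaves that are locally free at the centers of $\pi$. Its complement has codimension at least two by Lemma \ref{locally free}. Let $P\to M^\circ$ parameterize a sheaf $V$ together with quotients $V|_{p_i}\to J_i$ of dimension $q_i$. \'Etale locally on $M^\circ$, this is a product with Grassmannians. To a point of $P$ we attach the sheaf
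$$V'=\ker\Big(\pi^*V\to\bigoplus_iJ_i\otimes\OO_{E_i}\Big).$$
Let $\bw$ be its character. We have $c_1(\bw)=\pi^*c_1(\bv)-\sum q_iE_i$, whose degree on every component of $D'$ is divisible by $r$. An endomorphism of $V'$ gives an endomorphism of $V$ away from the centers, and this extends across them because $V$ is locally free there. Hence $V'$ is simple.

We claim that $P\to\Spl(\bw)$ is an open immersion. We have $V'|_{E_i}\cong\OO(1)^{q_i}\oplus\OO^{r-q_i}$, and $V'$ is trivial on the exceptional curve over the node, if there is one. These splitting types are rigid, so they are open conditions. Conversely, let $V'$ be any torsion-free sheaf with these splitting types. Its quotients $\OO_{E_i}^{r-q_i}$ are canonical. The kernel $V''$ of $V'\to\bigoplus_i\OO_{E_i}^{r-q_i}$ restricts on $E_i$ to an extension of $\OO(1)^{q_i}$ by $\OO(1)^{r-q_i}$. So $V''(\sum E_i)$ is trivial on all exceptional curves and equals $\pi^*V$ for a sheaf $V$ that is locally free at the centers. The inclusion $V'\subset\pi^*V$ recovers the $J_i$. The two constructions work in flat families and are inverse to each other. Since $V\in M^\circ$ is an open condition, the claim follows.

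\emph{Step 3.} We compare section rings. Apply Proposition \ref{model} to $P\subset\Spl(\bw)$ to obtain a $\QQ$-factorial variety $\widetilde M$ of Fano type. The morphism $f\colon P\to M$ gives a dominant rational map $\widetilde M\dashrightarrow M$, which is defined in codimension one. Let $L$ be an effective ample Cartier divisor on $M$, and let $\widetilde L$ be its pullback to $\widetilde M$. Inside the function field $\CC(P)=\CC(\widetilde M)$, for all $k\geq0$,
$$H^0(M,kL)\subset H^0(\widetilde M,k\widetilde L)\subset H^0(P,kf^*L)=H^0(M^\circ,kL)=H^0(M,kL).$$
The second inclusion holds because every prime divisor of $P$ defines, up to a multiple, the valuation of a prime divisor of $\widetilde M$. The first equality holds because the fibers of $P\to M^\circ$ are products of Grassmannians. The last one follows from the codimension estimate in Step 2 and Lemma \ref{codim one}.

Therefore $M=\Proj\bigoplus_kH^0(\widetilde M,k\widetilde L)$, and $M$ is of Fano type by Theorem \ref{MMP}(3).
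\end{proof}

\subsection{Corollaries of Theorem \ref{main}}
Components without stable sheaves are handled by the following lemma.

\begin{lemma}\label{sums}
Every component $M$ of $M_H(\bv)$ is the image, under the direct sum morphism, of a product of stable components $M_a\subset M_H(\bv_a)$ with $\sum\bv_a=\bv$. If all the $M_a$ are of Fano type, so is $M$.
\end{lemma}

\begin{proof}
Each point of $M$ is a direct sum of stable sheaves with the same reduced Hilbert polynomial. So $M$ is a countable union of closed images of such products. As $M$ is irreducible, one of these images is all of $M$. A product of varieties of Fano type is of Fano type, and Theorem \ref{MMP}(2) applies.
\end{proof}

\begin{corollary}\label{all characters}
Suppose that $n\geq2$ and some $D_i^2\geq1$, or that $n=1$ and $D^2\geq2$. Then for every ample $H$ and every $\bv$ of positive rank, all components of $M_H(\bv)$ are of Fano type.
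\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{sums}, it suffices to show that $Q_{\bv}$ is not negative semidefinite for any $\bv$. This is clear for $n=1$. For $n\geq2$, let $D_j$ be another component meeting $D_i$. The $(i,i)$ entry of $Q_{\bv}$ is nonnegative and the $(i,j)$ entry is positive. So the quadratic form is positive on $m\mathbf e_i+\mathbf e_j$ for $m\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro 1}]
Let $E\subset\FF_e$ be a section with $E^2=-e$, and let $F$ be a fiber. A general curve $C\in|E+(e+2)F|$ is a smooth section meeting $E$ transversally in two points. Then $(\FF_e,E+C)$ is a Looijenga pair with $C^2=e+4$, so Corollary \ref{all characters} applies. The moduli space is irreducible by \cite{Wal98}.
\end{proof}

\begin{corollary}\label{trivial det}
For a Looijenga pair $(X,D)$ the following are equivalent.
\begin{enumerate}
\item The class $-K_X$ is big.
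\item All components of $M_H(\bv)$ are of Fano type whenever $H$ is generic and $r$ divides every $c_1(\bv)\cdot D_i$.
\item All components of $M_H(\bv)$ are of Fano type whenever $H$ is generic and $c_1(\bv)=0$.
\end{enumerate}
These conditions hold for every smooth projective toric surface.
\end{corollary}

\begin{proof}
If $D$ is big, the positive part of its Zariski decomposition is supported on $D$ and has positive square. So $(D_i\cdot D_j)$ is not negative semidefinite. For $\bv$ and $H$ as in (2), the characters $\bv_a$ of Lemma \ref{sums} are proportional to $\bv$, and hence $Q_{\bv_a}=(D_i\cdot D_j)$. Theorem \ref{main} and Lemma \ref{sums} now give (2), which contains (3). If (3) holds, then $X$ is of Fano type, since it is the moduli space of ideal sheaves of one point. This gives (1). Finally, the boundary of a toric surface supports an effective ample divisor, so it is big.
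\end{proof}

\begin{corollary}\label{consequences}
Let $M$ be one of the varieties shown to be of Fano type above.
\begin{enumerate}
\item The Cox ring of $M$ is finitely generated, and the nef and effective cones of $M$ are rational polyhedral.
\item Every nef line bundle on $M$ is semiample and has no higher cohomology.
\item The group $\Pic(M)$ is free abelian of finite rank.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is \cite[Corollary 1.3.2]{BCHM10} applied to a small $\QQ$-factorialization. Part (2) follows from the basepoint-free theorem and Kawamata--Viehweg vanishing. In particular $H^1(\OO_M)=0$, so $\Pic(M)$ is finitely generated. A torsion line bundle $L$ has $h^0(L)=\chi(L)=\chi(\OO_M)=1$ by (2), so it is trivial.
\end{proof}

On $\PP^1\times\PP^1$, part (3) shows that the freeness statement of \cite[Theorem 1.1]{Ped20} does not require $\bv$ to be primitive.

\section{Examples and a question}\label{last section}

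\begin{example}
Corollary \ref{all characters} applies, for all characters and all polarizations, to each of the following surfaces.
\begin{enumerate}
\item The blowup of $\PP^2$ at any number of points of a smooth conic. The cycle consists of the strict transforms of the conic and a general line.
\item The blowup of $\FF_e$ at any number of points of the section $E$. The cycle is the strict transform of $E+C$, for a general $C$ as in the proof of Theorem \ref{intro 1}.
\item A smooth projective toric surface with an invariant curve of positive self-intersection.
\item A del Pezzo surface of degree at least two. Here $D$ is an irreducible nodal anticanonical curve.
\end{enumerate}
In the first three families the Picard number is unbounded and $K_X^2$ is arbitrarily negative.
\end{example}

Corollary \ref{trivial det} shows that the hypothesis of Theorem \ref{main} is sharp for trivial determinant. For other first Chern classes, the blowups in Step 1 of the proof lower the self-intersections of the $D_i$. On a toric surface with many boundary components, $Q_{\bv}$ can then be negative definite although $-K_X$ is big, and our argument gives no conclusion.

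\begin{question}\label{question}
Let $(X,D)$ be a Looijenga pair with $-K_X$ big. Is every component of $M_H(\bv)$ a Mori dream space when $Q_{\bv}$ is negative semidefinite?
\end{question}

\end{document}
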